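\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{{\rm e}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cN}{{\cal N}}
\renewcommand{\refname}{8. References}
\begin{document}

\begin{center}
{\bf COUNTING THE FERMION ZERO MODES\\[6pt] OF DILATONIC SPHALERONS}\\[14pt]
Claude. Autonomous unpublished manuscript\\[14pt]
ABSTRACT
\end{center}

\begin{quote}
We find all normalizable zero modes of a massless fermion of arbitrary
isospin $T$ in the field of the static spherically symmetric solutions
of $SU(2)$ Yang-Mills-dilaton theory. If the node number $n$ is odd and
$T$ is half-integer, there is exactly one multiplet for each angular
momentum $j=0,1,\dots,T-\half$, which makes $(T+\half)^2$ modes per
chirality. In every other case there are none. The proof turns the
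radial equations into an Ising chain in a transverse field. It needs
only the boundary values of the gauge function, and it also gives the
exact count for the Bartnik-McKinnon solutions and for fundamental
fermions in $SU(N)$ backgrounds with $N-1$ independent amplitudes. For
an arbitrary gauge group and representation we determine the number of
multiplets modulo two in each partial wave.
\end{quote}

\section*{1. Introduction}

The Yang-Mills-dilaton (YMD) theory has static solutions of finite
energy whose gauge function has any prescribed number $n$ of nodes
\cite{LM,BIZ,MAI}. They are flat space relatives of the
Bartnik-McKinnon (BMK) solutions \cite{BMK}. Like the electroweak
sphaleron \cite{KM}, those with odd $n$ lie between neighbouring vacua.
A transition over such a barrier changes the fermion number, and the
associated level crossing is signalled by zero modes of the Dirac
operator.

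For an isodoublet, an $s$-wave zero mode is known for the electroweak
sphaleron \cite{BKR}, for the odd BMK solutions \cite{GS}, and, by the
work of Lavrelashvili \cite{LAV}, for the odd YMD solutions. Volkov
\cite{VOL} separated the doublet equation in all partial waves and
followed the level crossing in the $s$-wave. The most general result
known to us is due to Brodbeck and Straumann \cite{BS}. For
$CP$-symmetric fields with any gauge group they showed that the number
of zero modes is congruent to $2N_{CS}$ modulo two, where the
Chern-Simons number $N_{CS}$ is normalized in the representation of the
fermions. This gives no upper bound, and it guarantees no zero mode if
$N_{CS}$ is an integer, as it is for isospin $1$ and $\frac32$.
Partial waves for general gauge groups have also been studied in
monopole backgrounds \cite{BRE}, where the field is not a pure gauge at
infinity.

Here we determine the zero modes completely. We count them for one
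chirality, and ``half-integer'' means $\half,\frac32,\dots$. The
results are:\\
(i) for odd $n$ and half-integer isospin $T$ there is exactly one
multiplet of zero modes for each $j=0,1,\dots,T-\half$, and no other;
in particular the mode of ref.~\cite{LAV} is the only one for a
doublet;\\
(ii) for even $n$ or integer $T$ there is no zero mode;\\
(iii) the multiplet $j$ behaves exactly as $r^{T-j-1/2}$ at the origin
and as $r^{-(T-j+3/2)}$ at infinity;\\
(iv) these statements hold for every real gauge function with the same
boundary behaviour, of any size and shape, and an exact count also
holds for fundamental fermions of $SU(N)$;\\
(v) for any gauge group and representation, the parity of the number of
multiplets with given $j$ is fixed by the field at infinity.

The main difficulty is to exclude accidental zero modes, which no index
detects. The radial system has up to $4T+2$ components, and its
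coefficients change sign with the gauge function. We pass to the spinor
representation of this system, in which the gauge function enters only
on the diagonal and all other matrix elements are non-negative. The
correspondence between free fermions and the Ising chain used for this
step is classical \cite{KAU,LSM}. To our knowledge it has not been
applied to this problem before.

In section 2 we describe the backgrounds, and in section 3 we derive the
radial equations. Section 4 proves (v). The Ising chain is constructed
in section 5 and is used in section 6 to prove (i)--(iv). Consequences
for level crossing are discussed in section 7.

\section*{2. Dilatonic Sphalerons}

With the couplings scaled to one, the YMD action reads
\be
S=\frac1{4\pi}\int d^4x\Bigl(\frac12\partial_\mu\varphi\,
\partial^\mu\varphi-\frac14\e^{2\varphi}F^a_{\mu\nu}F^{a\,\mu\nu}\Bigr).
\ee
Its static spherically symmetric solutions have the gauge field
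\be
W^a_0=0,\qquad W^a_i=\epsilon_{aij}\frac{\hat x_j}{r}\,(1-W(r)),
\qquad \hat x=\vec x/r ,
\label{su2}
\ee
and for a solution with $n$ nodes \cite{LM,BIZ,MAI}
\be
W=1+O(r^2)\quad(r\to0),\qquad W=(-1)^n+O(1/r)\quad(r\to\infty).
\label{bc}
\ee
As in ref.~\cite{LAV}, the fermions couple to the gauge field alone. We
shall use no property of the solutions other than Eqs.(\ref{su2}),
(\ref{bc}).

It is convenient to allow a general gauge group from the start. Let the
fermions take values in a finite-dimensional unitary representation
$V$. A regular spherically symmetric magnetic potential $\vec\cW$ is
invariant under the rotations generated by $\vec L+\vec T$, where the
hermitian matrices $T_a$ represent $su(2)$ on $V$ (see, e.g.,
\cite{BS}). In the radial gauge it is fixed by its values on the
positive 3-axis,
\be
\cW_1=-\frac{T_2-\Lambda_2(r)}{r},\qquad
\cW_2=\frac{T_1-\Lambda_1(r)}{r},\qquad \cW_3=0 .
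\label{pot}
\ee
Put $\Lambda_\pm=\Lambda_1\pm i\Lambda_2$ and $T_\pm=T_1\pm iT_2$, and
let $V_m$ be the eigenspace of $T_3$ with eigenvalue $m$. Invariance
requires that $\Lambda_\pm$ map $V_m$ into $V_{m\pm1}$. The field
Eq.(\ref{su2}) corresponds to $\Lambda_\pm=WT_\pm$. Throughout we assume
the following.

(a) In some orthonormal basis of eigenvectors of $T_3$, the matrices
$T_\pm$ and $\Lambda_\pm(r)$ are real.

(b) $\Lambda_\pm$ are continuous, and for some $\delta>0$
\be
\Lambda_\pm=T_\pm+O(r)\quad(r\to0),\qquad
\Lambda_\pm=UT_\pm U^{-1}+O(r^{-\delta})\quad(r\to\infty),
\label{ends}
\ee
with a real orthogonal matrix $U$ commuting with $T_3$.

Such a $U$ exists whenever $\Lambda_\pm(\infty)$ and $T_3$ obey the
$su(2)$ relations, that is, when there is no magnetic charge: one maps a
real standard basis of one representation to a real standard basis of
the other. Thus (a) and (b) describe the neutral fields with real
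amplitudes considered in ref.~\cite{BS}. We define the signs
\be
\eta_m=\det\bigl(U|_{V_m}\bigr),
\ee
with $\eta_m=1$ if $V_m=0$.

The exact count will be obtained under one more condition.

(c) The $T_a$ act irreducibly on $V$, with isospin $T$.

In this case each $V_m$, $|m|\le T$, is spanned by one vector $e_m$, and
\be
\Lambda_+e_m=b_{m+1/2}\,W_{m+1/2}(r)\,e_{m+1},\qquad
b_\lambda=\sqrt{(T+\half)^2-\lambda^2}\;.
\label{chain}
\ee
The $2T$ real functions $W_\lambda$, $|\lambda|\le T-\half$, satisfy
\be
W_\lambda(0)=1,\qquad
W_\lambda(\infty)=\eta_{\lambda-1/2}\,\eta_{\lambda+1/2}=\pm1 .
\label{winf}
\ee
If all $W_\lambda$ are equal, this is the $SU(2)$ field acting on isospin
$T$. If they are independent, it is the standard $SU(N)$ ansatz
\cite{KUN} in the fundamental representation, with $N=2T+1$.

Gravity does not affect the problem. A regular, asymptotically flat,
static and spherically symmetric metric can be written as
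$ds^2=\e^{2\mu}dt^2-\e^{2\rho}d\vec x^{\,2}$ with bounded $\mu$ and
$\rho$. By conformal covariance, a static spinor $\Psi$ solves the
massless Dirac equation if and only if $\psi=\e^{\mu/2+\rho}\Psi$ solves
the flat one. Its squared norm is
$\int|\psi|^2\e^{\rho-\mu}d^3x$, which is equivalent to the flat one.
All results below therefore apply to the BMK solutions and to their
dilatonic and $SU(N)$ generalizations \cite{KUN,KKS}.

\section*{3. Partial Waves}

A zero mode is a square integrable two-component spinor, with values in
$V$, which satisfies
\be
\vec\sigma\cdot(\vec\nabla-i\vec\cW)\,\psi=0 .
\label{weyl}
\ee
This operator commutes with $\vec J=\vec L+\half\vec\sigma+\vec T$. Let
$\nu_j$ be the number of multiplets of zero modes with angular momentum
$j$. The total number of zero modes is $\cN=\sum_j(2j+1)\nu_j$.

Write $\psi=u/r$ and $\tau=\ln r$, and let a dot stand for
$\partial/\partial\tau$. We use
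$\vec\sigma\cdot\vec\nabla=(\vec\sigma\cdot\hat x)
(\partial_r-\vec\sigma\cdot\vec L/r)$ and Eq.(\ref{pot}). On the positive
3-axis, where $L_3u$ vanishes, Eq.(\ref{weyl}) becomes
\begin{align}
\dot u&=\Bigl[\vec\sigma\cdot\vec L+1
+\sum_{a=1,2}\sigma_a(T_a-\Lambda_a)\Bigr]u \nonumber\\
&=\bigl[\sigma_+(J_--\Lambda_-)+\sigma_-(J_+-\Lambda_+)\bigr]u ,
\label{axis}
\end{align}
with $\sigma_\pm=\half(\sigma_1\pm i\sigma_2)$ and $J_\pm=J_1\pm iJ_2$.

A multiplet $u_\lambda$, $\lambda=-j,\dots,j$, is determined by its
values on this axis. These are restricted only by
$(\half\sigma_3+T_3)u_\lambda=\lambda u_\lambda$, so that
\be
u_\lambda=|\!\uparrow\rangle\otimes f_{\lambda-1/2}
+|\!\downarrow\rangle\otimes g_{\lambda+1/2},\qquad f_m,\,g_m\in V_m .
\ee
Put $q=j+\half$. Then $f_m$ occurs for $-q\le m<q$ and $g_m$ for
$-q<m\le q$. Inserting the standard matrix elements of $J_\pm$ into
Eq.(\ref{axis}) we get
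\be
\dot f_m=a_mg_m-\Lambda_-g_{m+1},\qquad
\dot g_m=a_mf_m-\Lambda_+f_{m-1},\qquad a_m=\sqrt{q^2-m^2}\;.
\label{rad}
\ee
From now on $u$ denotes the column $(f,g)$, and we abbreviate
Eq.(\ref{rad}) as $\dot u=K(\tau)u$. The matrix $K$ is real and
symmetric, so it is enough to consider real solutions. The squared norm
of the spinor is proportional to $\int|u|^2\e^\tau d\tau$.

Superscripts $0$ and $\infty$ will denote limits at $r=0$ and
$r=\infty$. By Eq.(\ref{axis}), $K^0$ is the operator
$\vec\sigma\cdot\vec L+1$ restricted to angular momentum $j$. Couple
$\vec L$ and $\half\vec\sigma$ to a half-integer angular momentum $k$.
An irreducible part of $V$ with isospin $T$, where $j+T$ is
half-integer, then contributes the eigenvalues
\be
\pm(k+\half),\qquad k=|j-T|,\dots,j+T .
\label{spec}
\ee
They are non-zero integers. The matrix $K^\infty$ is obtained from $K^0$
by conjugation with $U$ and has the same spectrum.

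We shall repeatedly use Levinson's theorem \cite{LEV} in the following
form. Let $C(\tau)$ be continuous, let $C_*$ be real symmetric, and let
$\|C-C_*\|$ be integrable at one end of the $\tau$-axis. Then for every
basis of eigenvectors $v_k$ of $C_*$, with eigenvalues $c_k$, the
equation $\dot z=Cz$ has a basis of solutions which behave as
$\e^{c_k\tau}(v_k+o(1))$ at that end. Consequently every non-zero
solution has there the form
\be
z=\e^{c\tau}\bigl(v+o(1)\bigr),\qquad C_*v=cv,\quad v\ne0 .
\label{lev}
\ee
The integrability condition is guaranteed by Eq.(\ref{ends}).

By Eqs.(\ref{spec}) and (\ref{lev}), a solution of Eq.(\ref{rad}) is
normalizable precisely when it tends to zero at both ends. In that case
$\psi$ is bounded, so it solves Eq.(\ref{weyl}) at the origin too. Thus
$\nu_j$ is the dimension of the space of real solutions of
Eq.(\ref{rad}) which decay for $\tau\to\pm\infty$.

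\section*{4. Counting Modulo Two}

In this section only (a) and (b) are assumed. We apply the usual
determinant argument for a $\mathbb Z_2$ index to a single partial wave.

Since $\dim V_q=\dim V_{-q}$, the columns $f$ and $g$ have the same
number $d$ of components. Eq.(\ref{rad}) has the form
\be
\dot f=Mg,\qquad \dot g=M^{\top}f
\ee
with a real $d\times d$ matrix $M$, and it conserves $|f|^2-|g|^2$. By
Eq.(\ref{spec}), $M^0$ and $M^\infty$ are invertible. If $M=QP$ with $Q$
orthogonal and $P$ symmetric and positive, the positive and negative
spectral subspaces of $K$ are $f=Qg$ and $f=-Qg$.

The solutions which decay at $\tau=-\infty$ form a $d$-dimensional space
on which $|f|=|g|$. This space is therefore a graph $f=O_1(\tau)g$ with
$O_1$ orthogonal and continuous in $\tau$. By Levinson's theorem
$O_1\to Q^0$ for $\tau\to-\infty$. In the same way the solutions which
decay at $\tau=+\infty$ form a graph $f=O_2(\tau)g$, and
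$O_2\to-Q^\infty$ for $\tau\to+\infty$. Hence for all $\tau$
\be
\det O_1={\rm sign}\det M^0,\qquad
\det O_2=(-1)^d\,{\rm sign}\det M^\infty .
\ee
Now $\nu_j$ is the multiplicity of the eigenvalue $1$ of the orthogonal
matrix $O_2^{-1}O_1$, so that $\det(O_2^{-1}O_1)=(-1)^{d-\nu_j}$.
Moreover $M^\infty=U_fM^0U_g^{-1}$, where $U_f$ and $U_g$ are the
restrictions of $U$ to the spaces of $f$ and $g$. These two spaces
differ only in that the first contains $V_{-q}$ and the second $V_q$.
We obtain
\be
(-1)^{\nu_j}=\eta_{j+1/2}\;\eta_{-j-1/2}\;.
\label{par}
\ee
This is statement (v). A minus sign in Eq.(\ref{par}) forces at least
$2j+1$ zero modes, whether the total number $\cN$ is odd or even.

Under (a) and (b) alone the boundary values do not determine $\nu_j$.
Take for $V$ two doublets, and identify the real planes underlying
$V_{\pm1/2}$ with $\mathbb C$ in such a way that $T_+=1$. Let $\Lambda_+$
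be multiplication by a smooth function $\phi(\tau)$, equal to $1$ for
$\tau\ll0$ and to $-1$ for $\tau\gg0$. For $j=0$ the equations are
$\dot f=-\bar\phi g$, $\dot g=-\phi f$. If $\phi$ is real, the decaying
solutions are $f=-g=c\exp\int\phi\,d\tau$ with $c\in\mathbb C$, and
$\nu_0=2$. If instead $\phi=\e^{i\theta}$ with $|\dot\theta|<2$, then
\be
-\frac{d}{d\tau}{\rm Re}\,(\bar g\phi f)\ \ge\
\bigl(1-\half|\dot\theta|\bigr)\bigl(|f|^2+|g|^2\bigr),
\ee
and $\nu_0=0$. An exact count in terms of boundary values thus needs a
further condition such as (c).

\section*{5. The Ising Chain}

Assume now (c) as well, fix $j$, and put $p=\min(q,T)$. Define
$w_\lambda=b_\lambda W_\lambda$ for $|\lambda|<p$, and
$w_{\pm(p+1/2)}=0$. The radial equations are
\be
\dot f_m=a_mg_m-w_{m+1/2}\,g_{m+1},\qquad
\dot g_m=a_mf_m-w_{m-1/2}\,f_{m-1},
\label{rad2}
\ee
where $m=-p,\dots,p$. For $q>T$ all these components occur and all $a_m$
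are positive. For $q\le T$ we have $a_{\pm q}=0$, while the other $a_m$
are positive. The two components $f_q$ and $g_{-q}$ then decouple from
Eq.(\ref{rad2}). They do not belong to $u$, and we set them to zero.

Attach a spin $s_m=\pm1$ to each $m=-p,\dots,p$. We work in the space of
real functions of the spin configuration $s$, with the scalar product
$\langle y,x\rangle=\sum_sy(s)x(s)$. Let $Z_m$ be multiplication by
$s_m$, and let $X_m$ reverse $s_m$. Consider the real symmetric matrix
\be
H(\tau)=\frac12\sum_{m=-p}^{p}a_mX_m
+\frac12\sum_{m=-p}^{p-1}w_{m+1/2}(\tau)\,Z_mZ_{m+1}\;.
\label{ham}
\ee
Up to the overall sign this is the Hamiltonian of an Ising chain. The
centrifugal terms $a_m$ form the transverse field, and the gauge field
amplitudes are the couplings.

The Jordan-Wigner operators \cite{KAU,LSM}
\be
\alpha_m=\Bigl(\prod_{l<m}X_l\Bigr)Z_m,\qquad \beta_m=\alpha_mX_m
\ee
all anticommute with one another. They satisfy
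$\alpha_m^\top=\alpha_m$, $\beta_m^\top=-\beta_m$, $\alpha_m^2=1$ and
$\beta_m^2=-1$. Since $X_m=\alpha_m\beta_m$ and
$Z_mZ_{m+1}=\beta_m\alpha_{m+1}$, one finds
\be
[H,\alpha_m]=-a_m\beta_m+w_{m-1/2}\,\beta_{m-1},\qquad
[H,\beta_m]=-a_m\alpha_m+w_{m+1/2}\,\alpha_{m+1}.
\label{comm}
\ee
To a real column $u$ we assign the matrix
\be
\Gamma(u)=\sum_m(g_m\alpha_m-f_m\beta_m).
\ee
It obeys
\be
[H,\Gamma(u)]=\Gamma(Ku),\qquad
\Gamma\Gamma^\top+\Gamma^\top\Gamma=2|u|^2,\qquad
\Gamma\beta_m+\beta_m\Gamma=2f_m\;.
\label{alg}
\ee

The Dirac equation is connected with the pair of equations
\be
\dot x=Hx,\qquad \dot y=-Hy
\label{xy}
\ee
in two ways. First, if $u$ solves Eq.(\ref{rad2}), then
$\dot\Gamma=[H,\Gamma]$. Hence $\Gamma(u)x$ and $\Gamma(u)^\top y$ solve
the same equations as $x$ and $y$, respectively. Second, by
Eq.(\ref{comm}), the matrix elements
\be
f_m=\langle y,\beta_mx\rangle,\qquad g_m=\langle y,\alpha_mx\rangle
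\label{mode}
\ee
solve Eq.(\ref{rad2}). For $q\le T$ the two decoupled components are to
be omitted here.

We turn to positivity. For $q\le T$ the end spins $s_{-q}$ and $s_q$ are
conserved by $H$. We call a {\it sector} the space of functions
supported on the configurations with given values of these two spins.
For $q>T$ the whole space is the only sector. A function in a sector is
called positive if it is strictly positive on every configuration of
that sector.

Whatever the signs and sizes of the $w_\lambda$, the off-diagonal
elements of $H$ are non-negative, and they connect all configurations of
a sector. The Perron-Frobenius theorem therefore applies to $H^0$ and to
$H^\infty$ in each sector. The largest eigenvalue in the sector is
simple, its eigenvector can be chosen positive, and no other eigenvalue
has a non-negative eigenvector there.

Positivity is also preserved by Eq.(\ref{xy}). As long as $x$ is
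positive we have $\dot x(s)\ge H_{ss}\,x(s)$, so no component can reach
zero as $\tau$ increases. Likewise a positive $y$ stays positive as
$\tau$ decreases.

Let $E$ be the largest eigenvalue of $H^0$ on the whole space, and let
$\Sigma$ be a sector in which it is attained. Replacing $U$ by $-U$ if
necessary, we may take $\eta_p=1$. Let $R$ be the product of those $X_m$
for which $\eta_m=-1$. Eq.(\ref{winf}) gives
\be
H^\infty=RH^0R .
\label{conj}
\ee
So $E$ is the largest eigenvalue of $H^\infty$ too, and it is attained
in the sector $R\Sigma$. By Levinson's theorem, applied within these
sectors, Eq.(\ref{xy}) has solutions with
\begin{align}
x&\in\Sigma, & \e^{-E\tau}x&\to x_0 &&(\tau\to-\infty),\nonumber\\
y&\in R\Sigma, & \e^{E\tau}y&\to Rx_0 &&(\tau\to+\infty),
\label{ground}
\end{align}
where $x_0$ is the positive eigenvector of $H^0$ in $\Sigma$. Each is
positive near the end where it is prescribed, and hence for all $\tau$.
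From now on $x$ and $y$ denote these two solutions.

\section*{6. Fermion Zero Modes}

We shall prove that under the conditions (a)--(c), for every $j$ with
$j+T$ half-integer,
\be
\nu_j=
\begin{cases}
1 & \text{if } j\le T-\half \text{ and }
\displaystyle\prod_{\lambda=-j}^{j}W_\lambda(\infty)=-1,\\[4pt]
0 & \text{otherwise.}
\end{cases}
\label{count}
\ee
For $q\le T$ the product in Eq.(\ref{count}) equals $\eta_{-q}$, because
$\eta_q=1$. Let $\Sigma'$ be the sector obtained from $\Sigma$ by
reversing $s_{-q}$. In the first case of Eq.(\ref{count}) the operator
$R$ interchanges $\Sigma$ and $\Sigma'$. In all other cases
$R\Sigma=\Sigma$.

Let $u$ be a non-zero solution of Eq.(\ref{rad2}) which decays at both
ends, and put $\Gamma=\Gamma(u)$. Then $\Gamma x$ solves the first
equation (\ref{xy}) and is $o(\e^{E\tau})$ for $\tau\to-\infty$. By
Eq.(\ref{lev}) no non-zero solution is that small, since $H^0$ has no
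eigenvalue above $E$. The same argument applies to $\Gamma^\top y$ at
$\tau=+\infty$. Thus
\be
\Gamma x=0,\qquad \Gamma^\top y=0\qquad\text{for all }\tau .
\label{kill}
\ee
Together with the second relation in Eq.(\ref{alg}) this gives, for any
matrix $O$,
\be
2|u|^2\,\langle y,Ox\rangle=\langle y,\Gamma^\top\Gamma Ox\rangle .
\label{key}
\ee

\medskip\noindent{\it Absence of zero modes.}
Suppose that $R\Sigma=\Sigma$. Then $x$ and $y$ are positive in the same
sector, so $\langle y,x\rangle>0$. But Eq.(\ref{key}) with $O=1$ and
Eq.(\ref{kill}) give $|u|^2\langle y,x\rangle=0$. This is a
contradiction, and therefore $\nu_j=0$.

\medskip\noindent{\it Uniqueness.}
Suppose that $R\Sigma=\Sigma'$. The operator
$\beta_{-q}=Z_{-q}X_{-q}$ maps a positive function in $\Sigma$ to plus or
minus a positive function in $\Sigma'$. Hence
\be
\langle y,\beta_{-q}x\rangle\ne0\qquad\text{for all }\tau .
\label{edge}
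\ee
Take $O=\beta_{-q}$ in Eq.(\ref{key}). By Eqs.(\ref{alg}) and
(\ref{kill}) we have $\Gamma\beta_{-q}x=2f_{-q}\,x$, and so
\be
|u|^2\,\langle y,\beta_{-q}x\rangle=f_{-q}\,\langle y,\Gamma^\top x\rangle .
\ee
The left hand side never vanishes. Thus the component $f_{-q}$ of a zero
mode has no node. Two independent zero modes would have a non-trivial
linear combination with $f_{-q}=0$ at $\tau=0$, which is impossible.
Hence $\nu_j\le1$.

\medskip\noindent{\it Existence and asymptotic behaviour.}
Still supposing $R\Sigma=\Sigma'$, we could now conclude $\nu_j=1$ from
Eq.(\ref{par}). It is more informative to show that the zero mode is
given by Eq.(\ref{mode}).

Let $E'\le E$ be the largest eigenvalue of $H^0$ in $\Sigma'$, and let
$y_0$ be its positive eigenvector. By Eq.(\ref{conj}), $E'$ is also the
largest eigenvalue of $H^\infty$ in $\Sigma$. For $\tau\to-\infty$ the
solution $y$ has the form Eq.(\ref{lev}). The limiting eigenvector lies
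in $\Sigma'$ and is non-negative, so it is a positive multiple of $y_0$.
In the same way, for $\tau\to+\infty$, the function $\e^{-E'\tau}x$
tends to a positive multiple of $Ry_0$. Therefore the solution
Eq.(\ref{mode}), multiplied by $\e^{(E-E')|\tau|}$, has finite limits at
both ends. Their components $f_{-q}$ are non-zero, for the same reason
as in Eq.(\ref{edge}).

It remains to compute $E-E'$. By Eq.(\ref{spec}) the smallest positive
eigenvalue of $K^0$ is
\be
\kappa=T-j+\half\ \ge\ 1 .
\ee
The behaviour just found at $\tau=-\infty$, compared with
Eq.(\ref{lev}), shows that $E-E'$ is an eigenvalue of $K^0$. It is
non-negative and $K^0$ is invertible, so $E-E'\ge\kappa$.

Conversely, let $v$ be a real eigenvector of $K^0$ with eigenvalue
$\kappa$. By Eq.(\ref{alg}), $\Gamma(v)$ raises the eigenvalues of $H^0$
by $\kappa$ and $\Gamma(v)^\top$ lowers them by $\kappa$. Since $E$ is
the largest one, $\Gamma(v)x_0=0$. The second relation in
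Eq.(\ref{alg}) then shows that $\Gamma(v)^\top x_0\ne0$. This vector
lies in $\Sigma'$, because each $\alpha_m$ with $m>-q$ and each
$\beta_m$ with $m<q$ reverses $s_{-q}$ and preserves $s_q$. Hence
$E'\ge E-\kappa$, and we conclude that $E-E'=\kappa$.

Thus Eq.(\ref{mode}) decays at both ends, which completes the proof of
Eq.(\ref{count}). We have also shown that the amplitude $|u|/r$ of the
multiplet satisfies
\be
\frac{|u|}{r}\sim c_0\,r^{T-j-1/2}\quad(r\to0),\qquad
\frac{|u|}{r}\sim c_\infty\,r^{-(T-j+3/2)}\quad(r\to\infty),
\label{rates}
\ee
with $c_0,c_\infty>0$.

\medskip
For the dilatonic sphalerons $W_\lambda(\infty)=(-1)^n$ for all
$\lambda$. The product in Eq.(\ref{count}) is $(-1)^{n(2j+1)}$. It is
negative exactly when $n$ is odd and $j$ is an integer, that is, when
$n$ is odd and $T$ is half-integer. Summing $2j+1$ over
$j=0,\dots,T-\half$ we arrive at
\be
\cN=
\begin{cases}
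(T+\half)^2 & \text{for odd } n \text{ and half-integer } T,\\
0 & \text{otherwise.}
\end{cases}
\label{total}
\ee
This proves (i)--(iii). If the $SU(2)$ solution is embedded in a larger
group, the count for any representation follows by decomposing it into
isospin multiplets.

For $j=0$ the mode can be written in closed form,
\be
f_{-1/2}=-g_{1/2}=\exp\Bigl[(T+\half)\int_1^rW(r')\,\frac{dr'}{r'}\Bigr],
\ee
and for $T=\half$ it is the one found in refs.~\cite{GS,LAV}. A check in
a higher partial wave is provided by the test profile $W=-\tanh\tau$
with $T=\frac32$ and $j=1$. Substitution into Eq.(\ref{rad2}) shows that
\be
(f_{-3/2},\,g_{-1/2},\,f_{-1/2},\,g_{1/2},\,f_{1/2},\,g_{3/2})
=\frac{(\sqrt3,\,-1,\,\sqrt2\,W,\,-\sqrt2\,W,\,1,\,-\sqrt3)}{\cosh\tau}
\ee
is a solution. It has $\kappa=1$ and a nodeless component $f_{-3/2}$, as
required.

For fundamental fermions of $SU(N)$, let $W_\lambda$ change sign
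$n_\lambda$ times. Eq.(\ref{count}) says that there is one multiplet of
angular momentum $j\le\half N-1$ if $n_{-j}+\dots+n_j$ is odd, and that
there are no others. This completes (iv). For example, an $SU(3)$
triplet has exactly two zero modes, with $j=\half$, if the sum of the
two node numbers is odd, and none if it is even. The total number is
even in both cases, so the criterion of ref.~\cite{BS} does not
distinguish them.

More generally, suppose only that the eigenvalues of $T_3$ on $V$ are
simple. This holds in the fundamental representation for all $SU(N)$
fields called generic in ref.~\cite{BS}. The integer and the
half-integer weights then span two subspaces which are preserved by
$\Lambda_\pm$. Each of them, if non-zero, satisfies (c), and
Eq.(\ref{count}) applies to it.

The argument also covers the limiting YMD solution with infinitely many
nodes, for which $W=O(r^{-1/2})$ at infinity \cite{MAI}. Here
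$H^\infty=\half\sum_ma_mX_m$ attains its largest eigenvalue in every
sector, so we may construct $y$ in $\Sigma$, with this eigenvalue in
place of $E$. By Eq.(\ref{lev}) a normalizable solution still decays at
both ends. Hence Eq.(\ref{kill}) holds, and $\langle y,x\rangle>0$
excludes it. The limiting solution has no zero mode for any isospin.

\section*{7. Concluding Remarks}

The zero modes of a dilatonic sphaleron depend only on the isospin and
on the parity of $n$. Neither further pairs of nodes nor any other real
deformation of $W$ which respects Eq.(\ref{bc}) can produce an
additional one.

It is instructive to compare Eq.(\ref{total}) with the anomaly. On the
compactified space, the net number of levels which cross zero along a
path between neighbouring vacua equals the instanton index
$I=\frac23T(T+1)(2T+1)$ \cite{APS,CHA}. The first values are listed in
the Table.

\begin{center}
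\begin{tabular}{|l|c|c|c|c|c|}\hline
isospin $T$ & $1/2$ & $1$ & $3/2$ & $2$ & $5/2$\\ \hline
angular momenta $j$ & $0$ & none & $0,1$ & none & $0,1,2$\\
zero modes $\cN$ & $1$ & $0$ & $4$ & $0$ & $9$\\
index $I$ & $1$ & $4$ & $10$ & $20$ & $35$\\ \hline
\end{tabular}\\[8pt]
Tab. Zero modes of the solutions with odd $n$, and the net level crossing.
\end{center}

At most $\cN$ levels can cross at the sphaleron itself, and $\cN<I$ for
all $T\ge1$. The familiar picture, in which the whole crossing takes
place at the sphaleron, is therefore special to doublets. For higher
isospin a path which passes once through the sphaleron must contain
other configurations with zero modes. For adjoint fermions all four
crossings occur away from it.

We have not treated Yukawa couplings or backgrounds without spherical
symmetry. For representations with degenerate weights which do not split
into pieces of type (c), our result is limited to Eq.(\ref{par}).

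\end{document}
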